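# Coloring with demands on trees and graphs of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Coloring with Demands* problem we are given an $n$-vertex graph and a number $\eta(a)$ for every color $a$, and we seek a proper coloring that uses each color $a$ exactly $\eta(a)$ times. The number of colors is part of the input. Bodlaender and Fomin solved the case of equal demands in polynomial time on graphs of bounded treewidth. Bentz asked for the complexity of the general case, and Das, Opler and Valla asked the same question for paths with precolored vertices.

We show that the answer to Bentz's question lies between polynomial time and NP-hardness. The problem can be solved in time $n^{O(t\log n)}$ on graphs of treewidth $t$. Under the Exponential Time Hypothesis (ETH), this exponent is optimal up to an absolute constant for every $t$. In particular, the complexity on trees is $n^{\Theta(\log n)}$. For every fixed pathwidth $w$ we obtain time $n^{O(w)}$, which is again optimal. Under ETH, the problem is polynomial on a hereditary class of bounded treewidth if and only if the class omits some tree. This dichotomy persists when every vertex may forbid a bounded number of colors, which also answers the question about paths. The algorithms rest on a structural theorem: every coloring of a $D$-degenerate graph can be rearranged, keeping all class sizes, so that it refines a proper coloring with $O(D\log n)$ colors.

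## 1 Introduction

A vertex coloring divides a set of objects into conflict-free groups, and in applications the sizes of the groups are often fixed in advance. We study the resulting problem together with its list version. All colorings in this paper are proper.

> **List Coloring with Demands (LCD)**
>
> **Input:** An $n$-vertex graph $G$, a color set $C$, a list $L(v)\subseteq C$ for each vertex $v$, and demands $\eta\colon C\to\{0,\dots,n\}$.
>
> **Question:** Does $G$ have an $L$-coloring in which every color $a$ appears exactly $\eta(a)$ times?

The colors in $F(v)=C\setminus L(v)$ are *forbidden* at $v$. The lists are *$f$-restricted* if $|F(v)|\le f$ for all $v$. Such lists arise from a precoloring in which every uncolored vertex sees at most $f$ colors. The case $f=0$ is **Coloring with Demands (CD)**. It asks whether a given monomial occurs in the chromatic symmetric function of $G$; see [17] for this point of view.

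Our starting point is the work of Das, Opler and Valla [6] on **Distance Precoloring Extension with Demands (DPED)**. Here a precoloring must be extended so that vertices at distance at most $d$ get different colors and the newly colored vertices meet the demands. They proved that DPED on paths is NP-complete, and W[1]-hard with respect to $d$ and the number of colors. They left the case $d=1$ open.

The difficulty behind their question is an old one. On graphs of bounded treewidth, dynamic programming solves LCD with one counter per color [10, 3], so the number of colors ends up in the exponent. For equal class sizes, or a common upper bound on them, Baker and Coffman [2] removed this dependence on forests. Bodlaender and Fomin [5] removed it for bounded treewidth, using a theorem of Kostochka, Nakprasit and Pemmaraju [15]. Bentz [3] asked about *capacitated coloring* on graphs of bounded treewidth, where each color has its own upper bound. Adding isolated vertices makes this problem equivalent to CD. We know of no earlier answer even for trees. With unrestricted lists, LCD is NP-complete already on forests [5, 3]. For graphs of bounded degree, Birken [4] recently gave a sufficient condition for CD that extends the Hajnal–Szemerédi theorem.

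| Graph class | Upper bound for CD | Lower bound under ETH |
|---|---|---|
| trees | $n^{O(\log n)}$ | $n^{\Omega(\log n)}$ |
| treewidth $t$ | $n^{O(t\log n)}$ | $n^{\Omega(t\log n)}$ |
| pathwidth $w$ | $2^{O(w^2)}n^{O(w)}$ | $n^{\Omega(w)}$, even on trees |
| hereditary, bounded treewidth, omitting a tree | polynomial | |

**Table 1.** Summary of Corollaries 6 and 8 and Theorems 10 and 14.

We answer Bentz's question with the matching bounds in Table 1. They classify all hereditary classes of bounded treewidth and all minor-closed classes (Theorem 19). The classification also holds for $f$-restricted lists with any fixed $f$. As a special case, DPED is polynomial for every fixed $d$ on graphs of bounded treewidth and bounded degree, including paths. Our exponents are tight for CD. We leave their optimal dependence on $f$ open.

The complexity $n^{\Theta(\log n)}$ on trees has a precedent in the work of Araujo, Nisse and Pérennes [1] on weighted coloring. There, some optimal solution is a First-Fit coloring and so has only $O(\log n)$ colors. Demands, in contrast, may force as many as $n$ colors, and the main task is to show that these can be handled in a few groups.

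Section 2 proves the structural theorem that provides these groups, and Section 3 turns it into an algorithm. Section 4 obtains the optimal exponent for pathwidth. Section 5 contains the lower bounds and the classification.

## 2 Merging colors in sparse graphs

Two $L$-colorings are *equivalent* if they use every color equally often. By a *class* we mean a nonempty color class. A set $Q$ of used colors is a *pool* if the union $W$ of their classes is independent and $Q\subseteq L(v)$ for all $v\in W$. We call $|W|$ the *volume* of the pool. The colors of a pool can be redistributed over $W$ at will.

Let $\Gamma_f(G)$ be the largest $r$ for which $G$ has disjoint independent sets $U_1,\dots,U_r$, with $U_r\neq\emptyset$, such that every vertex of each $U_j$ has neighbors in all but at most $f$ of $U_1,\dots,U_{j-1}$. Thus $\Gamma_0$ is the Grundy number, and $\Gamma_f(G)\le\Delta(G)+f+1$.

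Throughout this section, $G$ is $D$-degenerate, $L$ is $f$-restricted, and $D\ge\max(f,1)$ is an integer.

**Theorem 1.** *Every $L$-coloring of $G$ is equivalent to one whose used colors can be partitioned into at most*
$$\min\{\,1+200D\ln n,\ \ 408D(\Gamma_f(G)+2)\,\}$$
*pools.*

Call a coloring *reducible* if some equivalent coloring has a pool of two colors. It is enough to study irreducible colorings.

**Lemma 2.** *Every $L$-coloring of $G$ is equivalent to one whose used colors can be partitioned into pools, such that the volumes of the pools are the class sizes of an irreducible $L'$-coloring of $G$ for some $f$-restricted $L'$.*

*Proof.* We use induction on the number of used colors. For an irreducible coloring, take singleton pools. Otherwise, pass to an equivalent coloring with a pool $\{a,b\}$. Replace $a$ and $b$ by one new color, forbidden wherever $a$ or $b$ was forbidden. The new lists are $f$-restricted, and we have a list coloring with fewer colors.

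Apply induction to this coloring. Then split the class of the new color into an $a$-class and a $b$-class of the original sizes. The pool containing the new color becomes a pool containing $a$ and $b$. ∎

The next lemma is a version of the theorem in [15] with unequal demands and lists, and with weaker constants.

**Lemma 3.** *Let $H$ be a $D$-degenerate graph on $m$ vertices, with $D$-restricted lists and demands that sum to $m$. Suppose that every demand is at most $m/(64D)$, every degree is at most $m/8$, and every color is forbidden on at most $m/8$ vertices. Then some list coloring meets the demands.*

*Proof.* Call a vertex *high* if its degree exceeds $8D$, and *low* otherwise. The degrees sum to at most $2Dm$, so at most $m/4$ vertices are high. In a partial coloring, a color is *full* if its demand is met. Its *load* is the sum of the degrees of its high vertices.

First color the high vertices, in an order in which each has at most $D$ earlier neighbors. For the current vertex, exclude its forbidden colors, the colors of its earlier neighbors, and the colors of load above $m/8$. These are at most $D+D+16D$ colors, of total demand at most $18m/64$. The full colors have total demand at most $m/4$. Hence some color is neither excluded nor full, and we use it. At the end every load is at most $m/4$.

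Now insert the low vertices one at a time, never recoloring a high vertex. Let $v$ be the current vertex. Call a color *usable* if it is in $L(v)$ and appears on no neighbor of $v$. At most $9D$ colors are not usable. If some usable color is not full, give it to $v$.

Otherwise, at least $55m/64$ vertices have usable colors. Fix a color $b$ that is not full. At most $m/4$ vertices are high, and at most $m/8$ vertices forbid $b$. At most $m/4+8D\cdot m/(64D)=3m/8$ vertices have a neighbor of color $b$. These bounds add up to $48m/64$. Therefore some low vertex $u$ with a usable color can be recolored with $b$. We do so and give the old color of $u$ to $v$. ∎

**Lemma 4.** *Suppose that some classes of an $L$-coloring have $m_0>0$ vertices in total, and that each of them has at most $m_0/(200D)$ vertices. Then the coloring is reducible.*

*Proof.* Restrict the graph and the lists to these classes and their colors. Fewer than $32D$ vertices have degree above $m_0/16$. Fewer than $32D$ colors are forbidden on more than $m_0/32$ vertices. Set aside the classes of these vertices and of these colors. There remain $m\ge 0.68\,m_0$ vertices.

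Replace two remaining colors by one new color, adding their demands and forbidding the new color wherever either was forbidden. Every demand is now at most $m_0/(100D)\le m/(64D)$. Every degree is at most $m_0/16\le m/8$, and so is the number of vertices forbidding any one color. Apply Lemma 3 and split the class of the new color. The two colors form a pool. ∎

*Proof of Theorem 1.* By Lemma 2, it suffices to bound the number $k$ of classes of an irreducible coloring $\gamma$. Number the colors so that the classes satisfy $|V_1|\ge\dots\ge|V_k|$, and put $m_i=\sum_{j\ge i}|V_j|$. Lemma 4 gives
$$m_i<200D\,|V_i|\qquad\text{for all } i. \tag{1}$$
Hence $m_{i+1}<(1-\frac1{200D})m_i$. As $m_1=n$ and $m_k\ge1$, we get $k\le1+200D\ln n$.

For the second bound, put $\Gamma=\Gamma_f(G)$ and $r=\Gamma+2$, and suppose that $k\ge408Dr$.

**Selecting classes.** For $i<j$, say that $v\in V_i$ *conflicts* with $j$ if $j\in F(v)$ or $v$ has a neighbor in $V_j$. Let $e_{ij}$ be the number of such vertices.

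Orient $G$ with out-degrees at most $D$. In the sum $\sum_{i<j}e_{ij}/|V_i|$, charge a conflict caused by a list to its vertex, and a conflict caused by an edge to the tail of that edge. A vertex of $V_h$ is charged at most $2D$ times, each time by at most $1/|V_h|$. So the sum is at most $2Dk$. Together with (1), this shows that at least $k/2$ indices $i$ satisfy
$$\sum_{j>i}(e_{ij}+|V_j|)\le204D\,|V_i|.$$

Distribute these indices, in decreasing order, among $204D$ initially empty sets. By averaging, we can always put $i$ into a set $I$ with $\sum_{j\in I}(e_{ij}+|V_j|)\le|V_i|$. Some set receives at least $r$ indices. Take $r$ of them and rename them $1,\dots,r$, keeping their order. All other classes will stay unchanged.

For $i\le\Gamma$, let $Z_i$ consist of the vertices of $V_i$ that conflict with none of $i+1,\dots,r$. By our choice,
$$|Z_i|\ge|V_{i+1}|+\dots+|V_r|. \tag{2}$$
The set $Z=Z_1\cup\dots\cup Z_\Gamma$ is independent. Let $X=(V_1\cup\dots\cup V_r)\setminus Z$.

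**Exchanging colors.** Among the $L$-colorings $\psi\colon X\to[r]$ of $G[X]$ with $\psi\le\gamma$ pointwise, choose one with minimum sum. A vertex of color $j$ then has a neighbor of every color $i<j$ in its list. By the definition of $\Gamma$, the coloring $\psi$ uses only colors from $[\Gamma]$.

Recolor $X$ by $\psi$. For every $x\in X$ with $\psi(x)=i<\gamma(x)$, pick a separate vertex of $Z_i$ and give it the color $\gamma(x)$. This is possible by (2). It restores all class sizes and respects the lists.

It remains to check that $z\in Z_i$ and $x\in X$ are nonadjacent when they have the same new color $j$. Colors in $Z$ have not decreased and colors in $X$ have not increased, so $i\le j\le\gamma(x)$. If $\gamma(x)=i$, both vertices lie in $V_i$. If $\gamma(x)>i$, then $z$ does not conflict with $\gamma(x)$. So the new coloring is proper.

The colors $r-1$ and $r$ now appear only in $Z$, and no vertex of $Z$ forbids either of them. They form a pool, which contradicts irreducibility. ∎

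## 3 Algorithms for bounded treewidth

Theorem 1 does not say which colors share a pool, and there are too many partitions to try. We instead enumerate short descriptions of the pools, and test the graph and the colors against each description separately. We delete colors of demand zero and reject unless the demands sum to $n$. Thus $C=[c]$ with $c\le n$.

**Theorem 5.** *Let $G$ have treewidth $t$ and let $L$ be $f$-restricted. Suppose we are given $K$ such that every $L$-coloring is equivalent to one whose used colors split into at most $K$ pools. Then LCD can be solved in time $n^{O(t+(f+1)K)}$.*

*Proof.* We may assume $K\le n$. A *signature* specifies, for each $i\in[K]$, a number $n_i\in\{0,\dots,n\}$, a set $B_i$ of at most $2f$ colors, and a family $\mathcal J_i$ of at most $4f+1$ intervals of $[c]$. There are $n^{O((f+1)K)}$ signatures. We accept if one of them passes both of the following tests.

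* **Graph test.** $V(G)$ splits into independent sets $W_1,\dots,W_K$ with $|W_i|=n_i$. No vertex of $W_i$ forbids a color of $B_i$. For each $J\in\mathcal J_i$, at most $n_i/2$ vertices of $W_i$ forbid some color of $J$.
* **Color test.** $C$ splits into sets $Q_1,\dots,Q_K$ with $\sum_{a\in Q_i}\eta(a)=n_i$. Every $a\in Q_i\setminus B_i$ satisfies $2f\eta(a)\le n_i$ and lies in an interval of $\mathcal J_i$.

For the graph test, compute a tree decomposition of width at most $2t+1$ in time $2^{O(t)}n$ [14]. Run the standard dynamic program, whose states consist of a $K$-coloring of a bag and at most $K(4f+2)$ counters bounded by $n$. For the color test, scan the colors and store all reachable vectors of $K$ partial sums. Both computations fit into the claimed time.

**Correctness ("only if").** Take a solution with pools $Q_i$, occupying sets $W_i$ of sizes $n_i$. Pad with empty sets if there are fewer than $K$ pools. Let $B_i=\{a\in Q_i:2f\eta(a)>n_i\}$, so that $|B_i|\le2f$.

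Fix $i$, and call an interval *light* if at most $n_i/2$ vertices of $W_i$ forbid one of its colors. Every singleton from $Q_i$ is light. Cover $Q_i$ by repeatedly taking the longest light interval that starts at its least uncovered color.

Each chosen interval except the last ceases to be light when extended by one color to the right. The extended interval then accounts for more than $n_i/2$ pairs $(v,a)$ with $v\in W_i$ and $a\in F(v)$. There are at most $fn_i$ such pairs, and every color lies in at most two extended intervals. So we chose at most $4f+1$ intervals. The resulting signature passes both tests.

**Correctness ("if").** Suppose that a signature passes. For each $i$ we match $W_i$ to the multiset containing $\eta(a)$ copies of every $a\in Q_i$, respecting the lists. To verify Hall's condition, take a nonempty set $A\subseteq Q_i$.

If $|A|>f$ or $A$ meets $B_i$, then every vertex of $W_i$ allows a color of $A$. Otherwise $f\ge1$, and the total demand of $A$ is at most $f\cdot n_i/(2f)=n_i/2$. Each color of $A$ is allowed on at least $n_i/2$ vertices of $W_i$, so the condition holds again. Since the sets $W_i$ are independent, the matchings together form a solution. ∎

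The color test can also choose each $\eta(a)$ from a given set of admissible values. So the algorithm handles capacities and lower bounds as well, with $n+|C|$ in place of $n$.

Graphs of treewidth $t$ are $t$-degenerate, and the first bound of Theorem 1 gives the following.

**Corollary 6.** *For $t\ge1$, LCD with $f$-restricted lists can be solved in time $n^{O((f+1)(t+f)\log n)}$ on graphs of treewidth at most $t$. In particular, CD can be solved in time $n^{O(t\log n)}$.*

To use the second bound we need to control $\Gamma_f$. The next lemma is in the spirit of results of Kierstead, Penrice and Trotter on First-Fit [12]. We prove it in Appendix A.

**Lemma 7.** *For every tree $T$ and all $D$ and $f$, the parameter $\Gamma_f$ is bounded on $D$-degenerate graphs with no induced copy of $T$.*

Together with Theorems 1 and 5, it gives polynomial time.

**Corollary 8.** *For every fixed tree $T$ and fixed $t$ and $f$, LCD with $f$-restricted lists is polynomial on graphs of treewidth at most $t$ with no induced copy of $T$.*

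**Corollary 9.** *For every fixed $d\ge1$, DPED is polynomial on graphs of bounded treewidth and bounded degree. On paths it can be solved in time $n^{O(d^3)}$.*

*Proof.* Let $A$ be the precolored set, and check that its coloring is valid. What remains is an instance of LCD on $G^d-A$, where each vertex forbids the colors of the precolored vertices within distance $d$. The degree of $G^d$ is bounded, and hence so are $f$ and $\Gamma_f$. Its treewidth is bounded too: replace each bag by the set of vertices within distance $d$ of it.

On a path, $t\le d$, $f\le2d$ and $\Gamma_f\le4d+1$. So Theorem 5 applies with $K=O(d^2)$. ∎

## 4 Small pathwidth

In this section there are no lists, and $G$ has pathwidth at most $w\ge1$. Then $G$ is $w$-degenerate. We use two further facts.

* The vertices can be ordered so that, for every prefix, the edges leaving it are covered by at most $w$ vertices [13]. We fix such an order.
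* First-Fit uses at most $g=8(w+1)$ colors on any subgraph of $G$, in any vertex order [7].

Theorems 1 and 5 therefore solve CD in time $n^{O(w^2)}$. We improve the exponent to the optimal one.

**Theorem 10.** *CD can be solved in time $2^{O(w^2)}n^{O(w)}$ on graphs of pathwidth at most $w$.*

We first describe two operations that resize independent sets at the price of discarding a few vertices.

**Lemma 11.** *Let $P,Q$ be disjoint independent sets, and let $b$ be an integer with $\max(|Q|,2w)\le b\le|P|$. After discarding $2w$ vertices, $P\cup Q$ splits into independent sets $P',Q'$ with $|P'|=b-2w$ and $|Q'|=|P|+|Q|-b$. If $2(|P|-b+w)\le|P|-|Q|$, we can also ensure that $|Q'\cap Q|\ge|Q|/2-w$.*

*Proof.* Put $\sigma=|P|-b+w$. If $\sigma>|P|-|Q|$, then $|Q|>b-w$, and we can take $P'\subseteq Q$ and $Q'\subseteq P$.

Otherwise, give weight $1$ to the vertices of $P$, weight $-1$ to those of $Q$, and weight $0$ to all others. Some prefix has weight exactly $\sigma$. Interchange $P$ and $Q$ on this prefix. The new sets have sizes $b-w$ and $|Q|+\sigma$, and every edge inside either set leaves the prefix. Discarding $w$ suitable vertices from each set makes both independent.

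If $2\sigma\le|P|-|Q|$, there is also a suffix of weight $\sigma$ disjoint from our prefix. One of the two contains at most half of $Q$, and we make the interchange there. ∎

**Lemma 12.** *Let $A_1,\dots,A_g$ be disjoint independent sets, and let $Y$ be any set disjoint from them with $|Y|\le\min_i|A_i|$. After discarding at most $2wg$ vertices, $A_1\cup\dots\cup A_g\cup Y$ splits into independent sets $A'_1,\dots,A'_g,R$ with $|A'_i|=|A_i|$ for all $i$.*

*Proof.* Assume $|A_1|\ge\dots\ge|A_g|$. Run First-Fit in the order $A_1,\dots,A_g,Y$. It produces independent sets $U_1,\dots,U_g$ with $U_1\cup\dots\cup U_j\supseteq A_1\cup\dots\cup A_j$ for every $j$. Put
$$b_i=|A_i|+2w,\qquad s_j=\sum_{i\le j}(|U_i|-b_i).$$
Choose $j\in\{0,\dots,g\}$ minimizing $s_j$. Then $-2wj\le s_j\le0$. Set $A'_i=A_i$ for $i\le j$, and discard the other $s_j+2wj\le2wj$ vertices of $U_1\cup\dots\cup U_j$.

Let $\rho=s_g-s_j$. Since $s_g=|Y|-2wg$, we have $0\le\rho\le|Y|\le b_g$. By the choice of $j$, the sizes of $U_{j+1},\dots,U_g,\emptyset$ *majorize* the targets $b_{j+1},\dots,b_g,\rho$. This means that the totals agree and that, for every $h$, the $h$ largest sizes sum to at least the $h$ largest targets.

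While at least two targets remain, let $b_i$ be the first one. By majorization there are sets $P,Q$, consecutive in the order of size, with $|P|\ge b_i\ge|Q|$. Apply Lemma 11 with $b=b_i$, output $A'_i=P'$, replace $P,Q$ by $Q'$, and delete the target $b_i$.

This preserves majorization. Indeed, $|Q'|$ lies between $|Q|$ and $|P|$. Every set that preceded $P$ is at least as large as every target. A partial sum that includes $Q'$ is an old partial sum minus $b_i$, and so is the corresponding partial sum of targets.

The last remaining set is $R$. These steps discard $2w(g-j)$ further vertices. ∎

Put $\xi=10^4w^3$ and $\beta=100w\xi^2$.

**Lemma 13.** *An irreducible coloring of $G$ has fewer than $7200w$ classes of size at least $\beta$, and at most $400w(1+\log_2\beta)$ smaller classes.*

*Proof.* Sort the classes by decreasing size. By Lemma 4, the size drops by a factor of at least two in every $400w$ steps. This proves the second assertion.

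Suppose that the first assertion fails. Then among the classes of size at least $\beta$ we can choose four *tiers* of $300w$ classes each, so that every class in a tier is at least $32$ times as large as every class in the next tier.

For a vertex $x$ and a class $W$ of the third tier, let $\lambda_W(x)=|N(x)\cap W|/|W|$. Let $\lambda(x)$ be the average of $\lambda_W(x)$ over that tier. If $|S|\le\beta$, then $S\cup W$ spans at most $2w|W|$ edges. Therefore
$$\sum_{x\in S}\lambda(x)\le2w\qquad\text{whenever }|S|\le\beta. \tag{3}$$
In particular, fewer than $64w$ vertices have $\lambda(x)>1/32$.

Put $r=230w$. Avoiding the classes of those vertices, choose

* classes $A_1,\dots,A_g$ from the first tier;
* a class $P$, of size $p$, from the second tier;
* classes $W_0,\dots,W_r$ from the third tier;
* classes $M_1,\dots,M_r$ from the fourth tier, and two more whose union we call $M_0$.

We repartition the union of the chosen sets into independent sets of the same sizes. The set replacing $M_0$ then yields a pool of two colors, a contradiction.

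**Step 1: merging $M_h$ into $W_h$.** We perform one round for each of $h=1,\dots,r$, and a last round for $h=0$. Let $X$ denote the set of vertices discarded so far. Before each round, the current sets $A_i$ and $P$ are independent, each $A_i$ has its original size, and $|P|=p-|X|$. A round discards at most $2wg+2w$ vertices, so $|X|\le\xi$ throughout.

In round $h$, apply Lemma 12 with $Y=P\cup M_h$, and update the sets $A_i$ and $X$. We obtain an independent set $R$ with $|R|=p+|M_h|-|X|\ge p+2w$. Apply Lemma 11 to the pair $R,W_h$, with $b=|R|-|M_h|$ if $h\ge1$ and with $b=p+2w$ if $h=0$. In both cases $0\le|R|-b\le|M_h|$. Since $\beta\le|M_h|\le|W_h|/16$ and $|W_h|\le p/32$, all hypotheses of that lemma hold, including the additional one.

The first resulting set is the new $P$, and we call the second $W'_h$. After the last round,
$$|P|=p,\qquad |W'_h|=|W_h|+|M_h|\ \ (h\ge1),\qquad |W'_0|=|W_0|+|M_0|-|X|.$$
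Moreover, $|W'_h\cap W_h|\ge|W_h|/2-w$ for all $h$.

**Step 2: placing the discarded vertices.** We split $X$ into independent sets $X_1,\dots,X_r$. Define the *load* of $h$ as $\sum_{x\in X_h}\lambda_{W_h}(x)$. Process $X$ in an order in which every vertex has at most $w$ earlier neighbors. An index $h$ is *available* for $x$ if its load is at most $1/16$ and $X_h$ contains no neighbor of $x$. We choose an available index minimizing $\lambda_{W_h}(x)$.

As long as at least $150w$ indices are available, this minimum is at most $2\lambda(x)\le1/16$. By (3), the total load then stays at most $4w$, so fewer than $64w$ loads exceed $1/16$. Hence at least $r-65w\ge150w$ indices are available at the next step too. At the end every load is at most $1/8$.

For $h\ge1$, at least $3|W_h|/8-w\ge|M_h|$ vertices of $W'_h$ therefore have no neighbor in $X_h$. Use some of them to extend $X_h$ to an independent set of size $|M_h|$, which replaces $M_h$. The rest $W''_h$ of $W'_h$ has size $|W_h|+|X_h|$.

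**Step 3: restoring the sizes.** Independently for each $h\ge1$, choose a uniformly random set $E_h\subseteq W''_h$ of size $|X_h|$. Let $E=\bigcup_hE_h$, so that $|E|=|X|\le\xi$.

By degeneracy, the edge density between two disjoint sets of size at least $\beta$ is at most $2w/\beta$. So the expected number of edges inside $E$ is at most $\xi^2w/\beta=1/100$. The expected number of edges from $E$ to $W'_0$ is at most $|W'_0|/50$. By Markov's inequality, we can fix a choice in which $E$ is independent and at least half of the vertices of $W'_0$ have no neighbor in $E$.

Add $|M_0|-|X|$ of these vertices to $E$, and let the resulting independent set replace $M_0$. The rest of $W'_0$ replaces $W_0$, and $W''_h\setminus E_h$ replaces $W_h$ for $h\ge1$. All sets are independent and have the required sizes. ∎

*Proof of Theorem 10.* By Lemmas 2 and 13, a yes-instance has a solution with fewer than $7200w$ pools of volume at least $\beta$ and $O(w\log\beta)$ smaller pools. Run the algorithm of Theorem 5 only on the corresponding signatures, with $B_i=\emptyset$ and $\mathcal J_i=\{C\}$. Each pool needs a single counter, bounded by its volume. So the number of signatures and the table sizes are at most $\beta^{O(w\log\beta)}n^{O(w)}\le2^{O(w^2)}n^{O(w)}$. ∎

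## 5 Hardness with few colors

We now show that the exponents for CD in Corollary 6 and Theorem 10 are optimal. Logarithms are binary.

**Theorem 14.** *Assuming ETH, there is a constant $\delta>0$ with the following properties.*

1. *For every $t\ge1$, CD cannot be solved in time $O(n^{\delta t\log n})$ on graphs of treewidth at most $t$. For $t=1$ this holds even on trees.*
2. *For every sufficiently large $w$, CD cannot be solved in time $O(n^{\delta w})$ on trees of pathwidth at most $w$.*

Like the hardness proof in [6], our reduction encodes a multidimensional subset sum instance by lists. To remove the lists, we give each color a cost. The demands determine the total cost of a coloring, so suitable demands force every solution to have minimum cost. We can then control colors with a clique version of the trees that Kubicka and Schwenk [16] introduced for sum coloring.

### 5.1 Simulating lists

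Fix integers $s,g\ge1$. There are $k=sg$ colors, divided into *groups* $C_j=\{(j-1)s+1,\dots,js\}$ for $j\in[g]$. The cost of a coloring is the sum, over all vertices, of the cost of the color received.

The graph $B^s_j$ consists of a *root* clique on $s$ vertices and, for every $i<j$, of $j-i+1$ copies of $B^s_i$. The root of each copy is completely joined to the root of $B^s_j$. This graph has treewidth at most $2s-1$. Since $\sum_{x\ge1}(x+1)4^{-x}=7/9$, induction shows that it has at most $s4^j$ vertices. A coloring of $B^s_j$ is *standard* if the root receives the colors $C_j$ and every copy is colored in a standard way.

**Lemma 15.** *If color $a\in[k]$ costs $\lceil a/s\rceil$, then for $j\le g$ the minimum-cost colorings of $B^s_j$ are exactly the standard ones.*

*Proof.* Let $o_j$ be the cost of a standard coloring. We show by induction that every coloring costs at least $o_j$ plus the number of root vertices colored outside $C_j$.

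Suppose that $x_i$ root vertices have colors in $C_i$. In each copy of $B^s_i$, at least $x_i$ root vertices must then be colored outside $C_i$. The total cost is therefore at least
$$o_j+\sum_{i}(i-j)x_i+\sum_{i<j}(j-i+1)x_i\ \ge\ o_j+\sum_{i\ne j}x_i.$$
A coloring of cost $o_j$ thus uses $C_j$ on the root and has minimum cost on every copy. By induction it is standard. ∎

In particular, every coloring equivalent to a standard coloring of $B^s_g$ is standard, and any two of its $sg$ classes are joined by an edge. So the order $D\log n$ in Theorem 1 cannot be improved.

From now on, color $a$ costs
$$\omega(a)=a+\Lambda\lceil a/s\rceil,\qquad\text{where }\Lambda=ks4^g,$$
and *optimal* refers to this cost. Note that $\omega$ is increasing and $\omega(k)=2^{O(s+g)}$.

A *guard* for a set $A$ of colors is a $k$-colorable graph with a root clique on $|A|$ vertices, such that all its optimal colorings are equivalent and give the root exactly the colors $A$. As $\Lambda\ge k|V(B^s_j)|$, an optimal coloring of $B^s_j$ also minimizes the cost in Lemma 15. Hence $B^s_j$ is a guard for $C_j$.

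**Lemma 16.** *Let $H$ be $L$-colorable, and let each $F(v)$ be given as a union of sets that have guards. For each $v$ and each of these sets, add $\nu=\omega(k)|V(H)|+1$ copies of its guard and join $v$ completely to their roots. Then the optimal colorings of the resulting graph, without lists, are exactly the combinations of an optimal $L$-coloring of $H$ with optimal colorings of the guards.*

*Proof.* Every such combination is proper. If a coloring gives some vertex of $H$ a forbidden color, then $\nu$ guards are colored suboptimally. This excess is larger than the cost of any coloring of $H$, so the coloring is not optimal. Every other coloring restricts to an $L$-coloring of $H$, and it is optimal precisely when all its parts are. ∎

We can now construct a guard for a single color $a=(j-1)s+i$, where $i\in[s]$. Take the tree $B^1_i$ and give every vertex the list $C_j$. On $C_j$, the cost of a color is its position in the group plus a constant. By Lemma 15, applied with $s$ groups of size one, the optimal list coloring is unique and gives the root the color $a$. Apply Lemma 16 with the guards for the other groups. The result is a guard for $\{a\}$ with $2^{O(s+g)}$ vertices and treewidth at most $2s-1$. For $s=1$ it is a tree of height at most $k$.

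### 5.2 The reduction

> **Multidimensional Subset Sum with Cardinality (MSSC)**
>
> **Input:** Vectors $x_1,\dots,x_\ell,y\in\mathbb N^m$ and an integer $h\ge0$.
>
> **Question:** Is there a set $I\subseteq[\ell]$ with $|I|=h$ and $\sum_{i\in I}x_i=y$?

**Proposition 17.** *Let $m=sg-3\ge1$, and let $S$ be the sum of all entries of $x_1,\dots,x_\ell$. An instance of MSSC can be transformed into an equivalent instance of CD with $k=sg$ colors, treewidth at most $2s-1$, and at most $2^{O(s+g)}(\ell+S)^2$ vertices. The time is polynomial in this bound and the input size. For $s=1$ the graph is a tree of pathwidth at most $k+3$.*

*Proof.* Define the linear function
$$\Phi(h,y)=\frac{h\,(\omega(3)-\omega(1))+\sum_{e\in[m]}y_e\,(\omega(3+e)-\omega(3))}{\omega(2)-\omega(1)}.$$
It has positive integer coefficients. Indeed, the denominator is $1$ for $s\ge2$, and $\omega(a)=(\Lambda+1)a$ for $s=1$.

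We build a tree $H$ with lists. Its root has list $\{2\}$ and children $u_1,\dots,u_\ell$ with list $\{1,3\}$. The vertex $u_i$ has $x_{i,e}$ leaves with list $\{3,3+e\}$ for every $e\in[m]$, and $\Phi(1,x_i)$ leaves with list $\{1,2\}$.

In an optimal list coloring, every leaf takes the cheapest color of its list that differs from the color of its parent. So the star of $u_i$ is in one of two states.

| State | $u_i$ | Leaves with list $\{3,3+e\}$ | Leaves with list $\{1,2\}$ |
|---|---|---|---|
| unselected | $1$ | $3$ | $2$ |
| selected | $3$ | $3+e$ | $1$ |

Let $\tau(h,y)\in\mathbb Z^k$ be the change in class sizes that moves $h$ units from color $1$ to color $3$, moves $y_e$ units from color $3$ to color $3+e$ for each $e$, and moves $\Phi(h,y)$ units from color $2$ to color $1$. By the definition of $\Phi$, this change has total cost zero. The map $\tau$ is linear. It is also injective, since the coordinates $3+e$ determine $y$, and coordinate $3$ then determines $h$.

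Selecting the star of $u_i$ changes the class sizes by $\tau(1,x_i)$. Hence the optimal list colorings of $H$ correspond to the sets $I\subseteq[\ell]$ of selected stars. The coloring for $I$ has class sizes
$$\eta_0+\tau\Big(|I|,\sum_{i\in I}x_i\Big),$$
where $\eta_0$ is the size vector for $I=\emptyset$.

Put $\eta_H=\eta_0+\tau(h,y)$. If this vector has a negative entry, MSSC has no solution and we output a trivial no-instance. Otherwise, obtain $G$ from $H$ by Lemma 16, using the guards for single colors. Define $\eta$ as $\eta_H$ plus the class sizes of optimal colorings of all attached guards.

**Correctness ("only if").** Given a solution $I$, select the stars in $I$ and color all guards optimally. This coloring of $G$ meets the demands.

**Correctness ("if").** The number $\sum_a\omega(a)\eta(a)$ is the optimal cost of $G$, because $\tau(h,y)$ has cost zero. So a coloring that meets the demands is optimal. By Lemma 16, it is optimal on all guards and corresponds on $H$ to some set $I$. Subtracting the class sizes of the guards gives $\tau(|I|,\sum_{i\in I}x_i)=\tau(h,y)$. Since $\tau$ is injective, $I$ is a solution.

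Finally, $|V(H)|=O(\omega(k)(\ell+S))$, which gives the size bound. Each guard is attached by a single edge, so the treewidth is at most $2s-1$. For $s=1$ the graph is a tree of height at most $k+3$, and its root-to-leaf paths, in depth-first order, form a path decomposition. ∎

*Proof of Theorem 14.* Consider 1-in-3-SAT, and let $N$ be the number of variables plus the number of clauses. By the sparsification lemma [11] and the linear-size reduction from 3-SAT [19], ETH gives an $\varepsilon>0$ such that this problem cannot be solved in time $O(2^{\varepsilon N})$.

Represent each literal by a vector with $N$ coordinates. It has a $1$ at its variable, and at each clause it has its number of occurrences there. Solutions correspond to sets of literals whose vectors sum to the all-ones vector. Every such set has size $h$, the number of variables.

In each coordinate the sum over all literals is at most $3$. So we can pack the coordinates, without carries, into $m$ numbers of at most $\lceil N/m\rceil$ digits in base $4$. This gives an instance of MSSC with $\ell\le2N$ and $S\le m4^{\lceil N/m\rceil}$. For $m=sg-3$, Proposition 17 produces a graph with
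$$\log n=O(s+g+N/m+\log N).$$

For the first part, fix $t$ and take $s=\lceil t/2\rceil$ and $g=\lceil\sqrt{N/s}\,\rceil$. The treewidth is at most $t$. For large $N$ we have $\log n\le\kappa\sqrt{N/s}$, with $\kappa$ an absolute constant, and the reduction takes time $2^{o(N)}$. The assumed algorithm takes time $O(2^{\delta t\log^2n})\le O(2^{2\delta\kappa^2N})$. This is impossible when $2\delta\kappa^2<\varepsilon$.

For the second part, take $s=1$ and $g=w-3$, so that $m=w-6$. We obtain a tree of pathwidth at most $w$. For $w\ge12$ and large $N$, both $n$ and the time of the reduction are at most $2^{\kappa'N/w}$, with $\kappa'$ absolute. We get a contradiction when $\kappa'/w<\varepsilon$ and $\delta\kappa'<\varepsilon$. ∎

Multidimensional subset sum with unary input is W[1]-hard with respect to the dimension [8]. Appending $\ell$ zero vectors and setting $h=\ell$ turns it into MSSC. Proposition 17 with $s=1$ therefore also gives the following.

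**Corollary 18.** *CD on trees is W[1]-hard with respect to the number of colors.*

We finish by combining the upper and lower bounds.

**Theorem 19.** *Fix $f\ge0$, and consider LCD with $f$-restricted lists on a graph class $\mathcal G$.*

1. *Let $\mathcal G$ be hereditary and of bounded treewidth. If $\mathcal G$ omits some tree, the problem is polynomial. Otherwise it can be solved in time $n^{O(\log n)}$ and, assuming ETH, not in time $n^{o(\log n)}$.*
2. *Let $\mathcal G$ be closed under minors, or just under topological minors. If $\mathcal G$ contains all planar graphs of maximum degree at most three, the problem is NP-complete. Otherwise the first part applies.*

*Proof.* The first part follows from Corollaries 6 and 8 and Theorem 14.

For the second part, the demands $(\alpha,1,\dots,1)$ with sum $n$ can be met exactly when the graph has an independent set of size $\alpha$. Deciding this is NP-complete on planar graphs of maximum degree at most three [9]. If $\mathcal G$ omits such a graph, it excludes that graph as a topological minor, and hence as a minor because of the degree bound. A class that excludes a planar minor has bounded treewidth [18]. ∎

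## A Proof omitted from Section 3

*Proof of Lemma 7.* We first show that if $\Gamma_f(G)>(f+1)q$, then $G$ contains every tree on $q$ vertices as a subgraph.

Let $U_1,\dots,U_r$ witness the value of $\Gamma_f(G)$. Divide the indices below $r$, from the top down, into blocks of $f+1$ consecutive indices. Order the vertices of the tree as $v_1,\dots,v_q$ so that each $v_j$ with $j>1$ has exactly one earlier neighbor. Map $v_1$ into $U_r$. For $j>1$, the image of the earlier neighbor of $v_j$ lies in a set whose index is above the $(j-1)$-st block. It therefore has a neighbor in some set of that block, and we map $v_j$ to this neighbor. Different blocks give different vertices.

Now assume $D\ge1$, and put $h=|V(T)|$, $H=hD^h$ and $b=h\,2^{(H+1)^2}$. It remains to show the following for sufficiently large $M$: if a $D$-degenerate graph $G$ contains the complete $M$-ary tree of height $H$ as a subgraph, then it contains an induced copy of $T$.

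Orient $G$ with out-degrees at most $D$. Let every inner vertex of the $M$-ary tree independently select $b$ of its children uniformly at random. Keep the vertices reached from the root through selected children. Given that $v$ is kept, any other vertex that is not an ancestor of $v$ is kept with probability at most $b/M$.

The number of kept vertices does not depend on $M$. So for large $M$, the expected number of arcs from a kept vertex to a kept non-ancestor is below one. Fix an outcome with no such arc. Then every edge between kept vertices joins a vertex to an ancestor, and each kept vertex is adjacent to at most $D$ of its ancestors.

Label each kept leaf with the graph that $G$ induces on its root path, viewed as a graph on the levels $\{0,\dots,H\}$. There are at most $2^{(H+1)^2}$ labels. Applying the pigeonhole principle from the leaves upward, we find a complete $h$-ary subtree of height $H$ whose leaves all have the same label $J$.

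In $J$, consecutive levels are adjacent, so every level is reachable from level $H$ by a decreasing path. Each level has at most $D$ smaller neighbors. Hence at most $1+D+\dots+D^{h-1}\le H$ of the $H+1$ levels are reachable in fewer than $h$ steps. So some shortest decreasing path has exactly $h$ edges, and such a path is induced in $J$.

In the $h$-ary subtree, take a vertex on the smallest level of this path, together with its descendants on the other levels of the path. These vertices induce in $G$ a tree of height $h$ in which every vertex above the last level has at least $h$ children. This tree contains $T$ as an induced subgraph. ∎
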